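\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Iscr{\mathscr{I}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[Monodromy and immersions into the Riemann sphere]
{Monodromy and the h-principle for \\ immersions into the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Forstneri\v c's parametric h-principle for holomorphic
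immersions of an arbitrary open Riemann surface $M$ into $\CP^1$. Up to M\"obius
transformations, these immersions correspond to the equations $y''=qy$,
$q\in\Oscr(M)$, with trivial projective monodromy. We show that the monodromy map
has the homotopy lifting property, and we deduce the h-principle from this.
The proof uses no Oka theory, no gluing of holomorphic maps, and no smooth
h-principle. The only approximation theorem it needs is Mergelyan's theorem
for functions.
\end{abstract}

\maketitle

\section{The main result}\label{sec:main}

Throughout, $M$ is an open Riemann surface of finite or infinite topological type.
We take it to be connected, since components can be treated separately.
Our purpose is to give an elementary proof of F.~Forstneri\v c's theorem on the
space $\Iscr(M,\CP^1)$ of holomorphic immersions $M\to\CP^1$.

Fix a holomorphic vector field $V$ on $M$ without zeros, and let $E$ be the
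manifold of nonzero tangent vectors to $\CP^1$. A continuous map $M\to E$ is
called a {\em formal immersion}. Differentiation along $V$ gives a map
\[
	\Phi:\Iscr(M,\CP^1)\longrightarrow \Cscr(M,E),\qquad \Phi(f)=df(V),
\]
where both spaces have the compact-open topology.

\begin{theorem}[Forstneri\v c {\cite[Theorems 1.1 and 5.1]{Forstneric2021}}]
\label{th:WHE}
The parametric h-principle holds for $\Phi$, with parameters in any pair of compact
Hausdorff spaces. In particular, $\Phi$ is a weak homotopy equivalence.
\end{theorem}

The h-principle is stated in full as Theorem \ref{th:PHP}. The group
$\pi_1(M,x_0)$ is free on $k\in\{0,1,\ldots,\infty\}$ generators and
$\pi_1(E)=\Z_2$, so the theorem identifies the set of path components of
$\Iscr(M,\CP^1)$ with $\Z_2^k$.

We shall work with Schwarzian derivatives instead of the immersions themselves.
Put $G=PSL_2(\C)$ and $y'=Vy$. For every holomorphic function $q\in\Oscr(M)$, the
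equation $y''=qy$ has a monodromy representation in $G$. This defines a map
\[
	m:\Oscr(M)\longrightarrow \Hom(\pi_1(M,x_0),G)=G^k,
\]
where $G^k$ has the product topology. Immersions $M\to\CP^1$ are the quotients of
two independent solutions of those equations whose monodromy in $G$ is trivial.
Theorem \ref{th:WHE} is a topological consequence of the following result.

\begin{theorem}\label{th:lifting}
Let $Q\subset P$ be compact Hausdorff spaces and let $q_p\in\Oscr(M)$, $p\in P$, be
a continuous family. Let $\mu:P\times[0,1]\to G^k$ be a continuous map such that
$\mu(p,t)=m(q_p)$ whenever $t=0$ or $p\in Q$. Then there is a continuous family
$q_{p,t}\in\Oscr(M)$, $(p,t)\in P\times[0,1]$, such that $m(q_{p,t})=\mu(p,t)$ for all
$(p,t)$, and $q_{p,t}=q_p$ whenever $t=0$ or $p\in Q$.
\end{theorem}

Thus $m$ is a Serre fibration. It is surjective, because $G^k$ is path connected.

Let us compare the argument with earlier work. The proof in \cite{Forstneric2021},
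which is the only previous one we know, has four ingredients. The first is an
approximation theorem for families of immersed discs, obtained from the parametric
Oka principle by following the poles as they move with the parameter. The second is
gluing by means of the splitting lemma for biholomorphic maps. The third is a
parametric Mergelyan theorem for manifold valued maps, based on Poletsky's Stein
neighbourhoods of graphs. The fourth is the Smale--Hirsch theorem.

None of these is needed here, because $q$ ranges over a vector space. It has no
poles and obeys no open condition, so it can be approximated on all of $M$ at once.
What remains is to control the monodromy. We change it along one arc by an explicit
formula (Lemma \ref{lem:longarc}), and we preserve it under approximation by the
implicit function theorem (Proposition \ref{prop:Mergelyan}).

Several of the ideas have precedents. The correspondence between immersions and
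second order equations is classical; see \cite{GalloKapovichMarden2000} for this
and for the very different monodromy problem on compact surfaces. D.~Pohl and
O.~Roth \cite[Theorem 2.1(b)]{PohlRoth2019} used the Schwarzian derivative to prove
a Runge theorem for locally univalent meromorphic functions on plane compacts with
connected complement, where no monodromy arises. Correcting periods within a finite
dimensional family goes back to R.~C.~Gunning and R.~Narasimhan
\cite{GunningNarasimhan1967}. Section \ref{sec:Mergelyan} is a nonabelian version of
the period dominating sprays used by A.~Alarc\'on and Forstneri\v c
\cite{AlarconForstneric2014}, and by Forstneri\v c and F.~L\'arusson
\cite{ForstnericLarusson2019}, who proved the parametric h-principle for immersions
into $\C^n$. Deriving an h-principle from a homotopy lifting property is the method
of S.~Smale \cite{Smale1958}. Making an arc very long in order to absorb a
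deformation is familiar from convex integration \cite{Gromov1986} and holonomic
approximation \cite{EliashbergMishachev2002}. Our contribution is to combine these
ideas into a direct proof of Theorem \ref{th:lifting}, which we have not found in
the literature.

\section{Preliminaries}\label{sec:preliminaries}

For a compact set $S\subset M$, let $\Ascr(S)$ be the Banach space of continuous
functions on $S$ that are holomorphic in its interior, with the supremum norm
$\|\cdot\|_S$. A {\em hole} of $S$ is a relatively compact component of
$M\setminus S$. Besides textbook facts, we use the following three results.

\begin{enumerate}[\rm (A)]
\item (The Mergelyan--Bishop theorem \cite{Bishop1958}.) If $S$ has no holes, then
$\Oscr(M)|_S$ is dense in $\Ascr(S)$.
\item (Tietze's theorem for vector valued maps \cite{Arens1952}.) A continuous map
from a closed subset of a compact Hausdorff space $P$ to a Fr\'echet space extends
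continuously to $P$.
\item (Handle decomposition; see \cite[Lemma 4.2]{AlarconLopez2013}.) The surface $M$
is exhausted by connected, smoothly bounded compact domains without holes. The first
is a disc, and each of the others arises from its predecessor by adding a collar
and at most one $1$-handle.
\end{enumerate}

\subsection*{Handles}
Retain in (C) only the steps at which a handle is attached. We obtain connected
compact domains $K_0\subset K_1\subset\cdots$, where $K_0$ is a disc, and $k$ smooth
arcs $\Lambda_1,\Lambda_2,\ldots$. The arc $\Lambda_n$ meets $K_{n-1}$ exactly in its
endpoints, and
\[
	S_n=K_{n-1}\cup\Lambda_n\subset\mathring K_n
\]
is a deformation retract of $K_n$ without holes in $M$. If $k=\infty$, the domains
$K_n$ exhaust $M$.

Fix $x_0\in K_0$. Let $\gamma_n:[0,1]\to S_n$ be a piecewise smooth loop that goes in
$K_{n-1}$ from $x_0$ to an endpoint of $\Lambda_n$, traverses $\Lambda_n$ once, and
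returns to $x_0$ in $K_{n-1}$. These loops form a free basis of $\pi_1(M,x_0)$, and
they define a homotopy equivalence $\iota:B\to M$ from a bouquet $B$ of $k$ circles.
Note that $\gamma_j$ lies in $K_{n-1}$ for $j<n$.

\subsection*{The differential equation}
We write elements of $G$ as unimodular matrices, understood up to sign. The identity
is $I$, and $\ggot=\mathfrak{sl}_2(\C)$. Let $\theta$ be the holomorphic $1$-form with
$\theta(V)=1$. We put $y'=dy/\theta$, both for holomorphic functions and for
functions along a smooth arc. Consider the equation
\begin{equation}\label{eq:ODE}
	Y'=Y\begin{pmatrix}0&q\\1&0\end{pmatrix},\qquad \det Y=1.
\end{equation}
In terms of columns, it says that $Y=(F,F')$, where $F''=qF$ and $\det(F,F')=1$.
Multiplication on the left by a constant element of $G$ preserves solutions.
Conversely, if $\det(F,F')=1$, then differentiation gives $\det(F,F'')=0$, and hence
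\begin{equation}\label{eq:potential}
	(F,F')\ \text{ solves \eqref{eq:ODE} with }\ q=\det(F'',F').
\end{equation}

For a continuous function $q$ on the trace of $\gamma_n$, let $Y_q^n:[0,1]\to G$ be
the solution of \eqref{eq:ODE} along $\gamma_n$ with $Y_q^n(0)=I$, and put
\[
	m_n(q)=Y_q^n(1).
\]
By Picard iteration, $Y^n_q$ and $m_n(q)$ depend holomorphically on $q$ in the
supremum norm. If $q\in\Oscr(M)$, the solutions are holomorphic and continue along
every path. In this case $m_n(q)$ depends only on the homotopy class of $\gamma_n$,
and $m=(m_1,m_2,\ldots)$ is the map in Theorem \ref{th:lifting}. If all $m_n(q)$
equal $I$, then \eqref{eq:ODE} has a single valued solution $Y_q:M\to G$ with
$Y_q(x_0)=I$, and it depends continuously on such $q$.

\subsection*{Frames}
Let $[a]\in\CP^1$ be the line spanned by a vector $a\in\C^2\setminus\{0\}$. Define a
$G$-equivariant map $\varpi:G\to E$ on the matrix with columns $a,b$ by
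\[
	\varpi(a,b)=\frac{d}{dt}\Big|_{t=0}[a+tb].
\]

\begin{lemma}\label{lem:frames}
\begin{enumerate}[\rm (a)]
\item There is a homeomorphism $G\cong E\times\C$ under which $\varpi$ becomes the
projection to $E$.
\item If $Y=(F,F'):M\to G$ solves \eqref{eq:ODE} with $q\in\Oscr(M)$, then $f=[F]$ is
a holomorphic immersion and $\Phi(f)=\varpi\circ Y$.
\item Every $f\in\Iscr(M,\CP^1)$ arises as in {\rm (b)} from a unique pair $(q,Y)$,
and this pair depends continuously on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $a=(u,v)^T\neq0$, the vectors $b$ with $\det(a,b)=1$ are
\[
	b=|a|^{-2}(-\bar v,\bar u)^T+ca,\qquad c\in\C.
\]
The vector $\varpi(a,b)$ does not depend on $c$, and replacing $a$ by $\lambda a$
multiplies it by $\lambda^{-2}$. Hence $E\cong(\C^2\setminus\{0\})/\pm1$, and
$(\varpi,c)$ is the required homeomorphism.

(b) We have $df(V)=\frac{d}{dt}\big|_{t=0}[F+tF']=\varpi(Y)\ne0$.

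(c) Locally, $f$ has a holomorphic lift $F_0$ to $\C^2\setminus\{0\}$, namely
$(1,f)^T$ or $(1/f,1)^T$. Since $f$ is an immersion, $\det(F_0,F_0')$ has no zeros.
Multiplying $F_0$ by a function multiplies this determinant by the square of that
function. So there are exactly two local lifts with $\det(F,F')=1$, namely
$F=\pm\det(F_0,F_0')^{-1/2}F_0$. Therefore $Y=\pm(F,F')$ and the function $q$ in
\eqref{eq:potential} are globally defined. Continuity follows from these formulas
and the Cauchy estimates.
\end{proof}

\section{A parametric Mergelyan theorem with fixed monodromy}\label{sec:Mergelyan}

In this section and the next, $Q\subset P$ are compact Hausdorff spaces and $n$ is
an integer with $1\le n\le k$. We first check that the monodromy can be moved in
every direction by adding functions from $\Oscr(M)$.

\begin{lemma}\label{lem:submersion}
For every $q\in\Ascr(S_n)$ the following linear map is surjective:
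\[
	D_q:\Oscr(M)\to\ggot^n,\qquad
	D_qw=\Big(\frac{d}{dt}\Big|_{t=0}m_j(q+tw)\,m_j(q)^{-1}\Big)_{j=1}^n .
\]
\end{lemma}

\begin{proof}
Let $Y$ and $Y_t$ be the solutions along $\gamma_j$ for $q$ and $q+tw$ that start at
$I$. Let $(u,v)^T$ be the first column of $Y$, and put
$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By \eqref{eq:ODE},
$(Y_tY^{-1})'=tw\,Y_tNY^{-1}$. Hence the $j$-th component of $D_qw$ is
\[
	\int_{\gamma_j}w\,A_j\,\theta,\qquad\text{where}\quad
	A_j=YNY^{-1}=\begin{pmatrix}-uv&u^2\\-v^2&uv\end{pmatrix}.
\]
If $D_q$ is not surjective, there are $i\le n$ and linear forms
$\lambda_1,\ldots,\lambda_i$ on $\ggot$, with $\lambda_i\ne0$, such that
\[
	\sum_{j=1}^i\int_{\gamma_j}w\,\lambda_j(A_j)\,\theta=0
	\qquad\text{for all } w\in\Oscr(M).
\]
These loops lie in $S_i$, so by (A) the identity holds for all $w\in\Ascr(S_i)$. In
particular, it holds for every continuous function $w$ on $S_i$ that vanishes on
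$K_{i-1}$. For such $w$, only the integral of $w\lambda_i(A_i)\theta$ over $\Lambda_i$
remains. Thus $\lambda_i(A_i)=0$ on $\Lambda_i$. But $\lambda_i(A_i)$ is a nonzero
quadratic form in $(u,v)$, so it has at most two zeros in $\CP^1$. Then $[u:v]$ is
constant on $\Lambda_i$, which contradicts $uv'-vu'=1$.
\end{proof}

\begin{proposition}\label{prop:Mergelyan}
Let $q_p\in\Oscr(M)$ and $\hat q_p\in\Ascr(S_n)$, $p\in P$, be continuous families
with $\hat q_p=q_p|_{S_n}$ for $p\in Q$. For every $\epsilon>0$ there is a continuous
family $\tilde q_p\in\Oscr(M)$, $p\in P$, such that $\tilde q_p=q_p$ for $p\in Q$, and
\[
	\|\tilde q_p-\hat q_p\|_{S_n}<\epsilon,\qquad m_j(\tilde q_p)=m_j(\hat q_p)
	\qquad (p\in P,\ j=1,\ldots,n).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:submersion} and the compactness of $P$, there is a finite
dimensional subspace of $\Oscr(M)$ on which $D_{\hat q_p}$ is surjective for every
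$p\in P$. Let $D_p$ be the restriction to this subspace. After a choice of hermitian
inner products, $R_p=D_p^*(D_pD_p^*)^{-1}:\ggot^n\to\Oscr(M)$ is a right inverse of
$D_p$ that is continuous in $p$. For small $e\in\Ascr(S_n)$ and $\zeta\in\ggot^n$ put
\[
	\Psi_p(e,\zeta)=
	\Big(\log\big(m_j(\hat q_p+e+R_p\zeta)\,m_j(\hat q_p)^{-1}\big)\Big)_{j=1}^n
	\in\ggot^n .
\]
Both $\Psi$ and $\partial_\zeta\Psi$ are continuous in $(p,e,\zeta)$, and we have
$\Psi_p(0,0)=0$ and $\partial_\zeta\Psi_p(0,0)=\Id$. Since $P$ is compact, we can
choose first $r>0$ and then $\delta>0$ so that, for all $p\in P$,
$\|e\|_{S_n}<\delta$ and $|\zeta|\le r$,
\[
	\|\partial_\zeta\Psi_p(e,\zeta)-\Id\|\le\frac12,\qquad
	|\Psi_p(e,0)|\le\frac r2,\qquad \|e+R_p\zeta\|_{S_n}<\epsilon.
\]
Then $\zeta\mapsto\zeta-\Psi_p(e,\zeta)$ is a contraction of the ball $|\zeta|\le r$
into itself. Its fixed point $\zeta_p(e)$ is continuous in $(p,e)$ and satisfies
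$\Psi_p(e,\zeta_p(e))=0$ and $\zeta_p(0)=0$.

The open set $U_0=\{p:\|q_p-\hat q_p\|_{S_n}<\delta\}$ contains $Q$. Put $w_0=0$. By
(A) and compactness, $P\setminus U_0$ is covered by open sets
$U_1,\ldots,U_l\subset P\setminus Q$ for which there are $w_i\in\Oscr(M)$ with
$\|q_p+w_i-\hat q_p\|_{S_n}<\delta$ for $p\in U_i$. Take a partition of unity
$\chi_0,\ldots,\chi_l$ subordinate to $U_0,\ldots,U_l$, and set
\[
	a_p=q_p+\sum_{i=0}^l\chi_i(p)w_i\in\Oscr(M),\qquad e_p=a_p|_{S_n}-\hat q_p .
\]
Then $\|e_p\|_{S_n}<\delta$ for all $p$, while $a_p=q_p$ and $e_p=0$ for $p\in Q$. The
family $\tilde q_p=a_p+R_p\zeta_p(e_p)$ has the stated properties.
\end{proof}

\section{Lifting homotopies of the monodromy}\label{sec:lifting}

We now make a large change of the monodromy along $\gamma_n$ without changing $q$ on
$K_{n-1}$. To do so, we move $\Lambda_n$, and with it $\gamma_n$, by an isotopy
supported in a disc in $\mathring K_n\setminus K_{n-1}$. This affects neither the
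properties of the sets in Section \ref{sec:preliminaries} nor the map $m$ on
$\Oscr(M)$.

\begin{lemma}\label{lem:longarc}
Let $q_p\in\Oscr(M)$, $p\in P$, be a continuous family. Let $h:P\to G$ be a continuous
map that is homotopic to the constant map $I$ through maps equal to $I$ on $Q$.
After an isotopy of $\Lambda_n$ as above, there is a continuous family
$\hat q_p\in\Ascr(S_n)$ such that $\hat q_p=q_p|_{S_n}$ for $p\in Q$, and
\[
	\hat q_p=q_p\ \text{ on } K_{n-1},\qquad m_n(\hat q_p)=h(p)\,m_n(q_p)
	\qquad(p\in P).
\]
\end{lemma}

\begin{proof}
By subdividing the homotopy into small steps, we can write
$h=e^{\xi_1}\cdots e^{\xi_l}$, where the maps $\xi_i:P\to\ggot$ are continuous and
vanish on $Q$. Choose a smooth function $\chi$ on $[0,1]$ that equals $0$ near $0$ and
$1$ near $1$, and put
\[
	H_p(t)=e^{\chi(t)\xi_1(p)}\cdots e^{\chi(t)\xi_l(p)}\in SL_2(\C).
\]

Let $\Delta\subset\mathring K_n\setminus K_{n-1}$ be a small closed disc that meets
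$\Lambda_n$ in a single arc crossing it. Continue the solution of \eqref{eq:ODE} for
$q_p$ along $\gamma_n$, from the value $I$ at $x_0$, until it reaches $\Delta$. It
extends to a holomorphic solution $(F_p,F_p')$ near $\Delta$, and $F_p$ is bounded on
$\Delta$ uniformly in $p$.

Replace $\Lambda_n\cap\Delta$ by a smooth embedded zigzag $\alpha\subset\Delta$ that
agrees with it near its ends. We can make the length $L$ of $\alpha$ in the metric
$|\theta|$ as large as we wish. Let $s\in[0,L]$ be the arc length on $\alpha$, in the
direction of $\gamma_n$, and regard $H_p=H_p(s/L)$ as a function on $\alpha$. Since
$|ds/\theta|=1$, we have $H_p^{-1}H_p'=O(1/L)$. Therefore
\[
	W_p:=\det\big(H_pF_p,(H_pF_p)'\big)
	=1+\det\big(F_p,H_p^{-1}H_p'F_p\big)=1+O(1/L),
\]
where the implied constants are independent of $p$ and of $\alpha$. Fix $\alpha$ so
long that $|W_p-1|<1$ on $\alpha$ for all $p\in P$. Using the principal square root,
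define on $\alpha$
\[
	\hat F_p=W_p^{-1/2}H_pF_p,\qquad \hat q_p=\det(\hat F_p'',\hat F_p').
\]
Then $\det(\hat F_p,\hat F_p')=1$. By \eqref{eq:potential}, $(\hat F_p,\hat F_p')$
solves \eqref{eq:ODE} on $\alpha$ for the function $\hat q_p$, which depends
continuously on $p$.

Where $H_p$ is locally constant, we have $W_p=1$, $\hat F_p=H_pF_p$ and
$\hat q_p=q_p$. This is the case near the ends of $\alpha$, and on all of $\alpha$ if
$p\in Q$. So putting $\hat q_p=q_p$ on $S_n\setminus\alpha$ gives a continuous family
in $\Ascr(S_n)$. The solution for $\hat q_p$ along $\gamma_n$ equals $Y^n_{q_p}$ before
$\alpha$, equals $(\hat F_p,\hat F_p')$ on $\alpha$, and equals $h(p)Y^n_{q_p}$ after
$\alpha$. Hence $m_n(\hat q_p)=h(p)m_n(q_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lifting}]
Write $\mu=(\mu_1,\mu_2,\ldots)$ and
\[
	P'=P\times[0,1],\qquad Q'=(P\times\{0\})\cup(Q\times[0,1]).
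\]
Starting with $q^{(0)}(p,t)=q_p$, we construct continuous maps
$q^{(n)}:P'\to\Oscr(M)$ such that
\begin{enumerate}[\rm (i)]
\item $q^{(n)}=q^{(0)}$ on $Q'$,
\item $m_j\circ q^{(n)}=\mu_j$ for $j=1,\ldots,n$, and
\item $\|q^{(n)}(p,t)-q^{(n-1)}(p,t)\|_{K_{n-1}}<2^{-n}$ for all $(p,t)\in P'$.
\end{enumerate}
Suppose that $q^{(n-1)}$ has been found. The map
$h=\mu_n\cdot(m_n\circ q^{(n-1)})^{-1}:P'\to G$ equals $I$ on $Q'$. The maps
$(p,t)\mapsto h(p,st)$, $s\in[0,1]$, also equal $I$ on $Q'$, and they connect the
constant map $I$ to $h$. Apply Lemma \ref{lem:longarc} to $q^{(n-1)}$ and $h$ on the
pair $Q'\subset P'$. The resulting family $\hat q$ satisfies $m_n\circ\hat q=\mu_n$. It
also satisfies $m_j\circ\hat q=\mu_j$ for $j<n$, because $\gamma_j$ lies in $K_{n-1}$.
Proposition \ref{prop:Mergelyan} with $\epsilon=2^{-n}$ now gives $q^{(n)}$.

If $k$ is finite, take $q_{p,t}=q^{(k)}(p,t)$. If $k=\infty$, then by (iii) the sequence
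$q^{(n)}$ converges uniformly on compact subsets of $P'\times M$. Its limit is the
required family, by (i), (ii) and the continuity of each $m_j$.
\end{proof}

\section{Proof of Theorem \ref{th:WHE}}\label{sec:proof}

The precise form of the h-principle is as follows.

\begin{theorem}\label{th:PHP}
Let $Q\subset P$ be compact Hausdorff spaces. Suppose that $\sigma_p\in\Cscr(M,E)$,
$p\in P$, and $f_p\in\Iscr(M,\CP^1)$, $p\in Q$, are continuous families with
$\sigma_p=\Phi(f_p)$ for $p\in Q$. Then there are a continuous extension
$f_p\in\Iscr(M,\CP^1)$, $p\in P$, and a homotopy $\sigma_p^t\in\Cscr(M,E)$,
$(p,t)\in P\times[0,1]$, from $\sigma^0_p=\sigma_p$ to $\sigma^1_p=\Phi(f_p)$, such that
$\sigma_p^t=\sigma_p$ for all $p\in Q$ and $t\in[0,1]$.
\end{theorem}

When $P$ runs through the closed balls of all dimensions and $Q$ is the boundary
sphere, this is the usual criterion for $\Phi$ to be a weak homotopy equivalence.
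So Theorem \ref{th:PHP} implies Theorem \ref{th:WHE}.

\begin{proof}
{\em Step 1: passing to frames.}
For $p\in Q$, let $(q_p,g_p)$ be the pair that Lemma \ref{lem:frames}(c) associates to
$f_p$. Then $\varpi\circ g_p=\sigma_p$. Write $G\cong E\times\C$ as in Lemma
\ref{lem:frames}(a), and extend the second component of $g_p$ from $Q\times M$ to
$P\times M$ by Tietze's theorem. This gives a continuous family $g_p:M\to G$ with
$\varpi\circ g_p=\sigma_p$ for all $p\in P$.

We may assume that $g_p(x_0)=I$ for all $p$. Indeed, $\Phi$ and $\varpi$ are
$G$-equivariant, so we can apply $g_p(x_0)^{-1}$ to $\sigma_p$, $f_p$ and $g_p$, and undo
this at the end. For $p\in Q$ we then have $g_p=Y_{q_p}$. By (B), the family
$q_p\in\Oscr(M)$ extends continuously to all $p\in P$.

\smallskip
{\em Step 2: removing the monodromy.}
For every $n$ and $p\in P$, the path
\[
	c_{p,n}(s)=g_p(\gamma_n(s))^{-1}\,Y^n_{q_p}(s),\qquad s\in[0,1],
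\]
runs in $G$ from $I$ to $m_n(q_p)$. It is constantly $I$ if $p\in Q$. Theorem
\ref{th:lifting} provides a continuous family $q_{p,t}\in\Oscr(M)$, equal to $q_p$ when
$t=0$ or $p\in Q$, such that
\begin{equation}\label{eq:lift}
	m_n(q_{p,t})=c_{p,n}(1-t)\qquad\text{for all } n,\ p,\ t.
\end{equation}
The monodromy of $q_{p,1}$ is trivial, so $Y_p:=Y_{q_{p,1}}:M\to G$ is single valued.
By Lemma \ref{lem:frames}(b), its first column defines a continuous family of
holomorphic immersions $f_p$, $p\in P$, with $\Phi(f_p)=\varpi\circ Y_p$. For $p\in Q$ we
have $Y_p=g_p$, so this family extends the given one.

\smallskip
{\em Step 3: the homotopy.}
By \eqref{eq:lift}, each of the paths
\[
	s\longmapsto Y^n_{q_{p,t}}(s)\;c_{p,n}\big((1-t)s\big)^{-1},\qquad s\in[0,1],
\]
is a loop in $G$ based at $I$. It equals $g_p\circ\gamma_n$ for $t=0$ and
$Y_p\circ\gamma_n$ for $t=1$, and it is independent of $t$ for $p\in Q$. Together, these
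loops form a homotopy from $g_p\circ\iota$ to $Y_p\circ\iota$ on the bouquet $B$, which is
continuous in $p$ and fixed for $p\in Q$.

Put $\kappa_p=g_pY_p^{-1}:M\to G$, and let $\rho:M\to B$ be a homotopy inverse of
$\iota$. Then
\[
	\kappa_p\simeq\kappa_p\circ\iota\circ\rho\simeq I.
\]
The first homotopy comes from $\Id_M\simeq\iota\circ\rho$, and the second from the
homotopy on $B$ just constructed. Both are continuous in $p$, and both are identically
$I$ for $p\in Q$. Let $\kappa_p^t$ be their concatenation, so that $\kappa^0_p=\kappa_p$
and $\kappa_p^1=I$. Then $\sigma_p^t=\varpi\circ(\kappa_p^tY_p)$ is the required homotopy.
\end{proof}

\end{document}
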